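\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}(\beta,\gamma,L)}
\newcommand{\cD}{\mathcal{D}(\beta,\gamma,L)}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\P}{\operatorname{P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Statistical Skorohod embedding: a short proof of the
convergence rates and their optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}
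\maketitle

\begin{abstract}
A L\'evy process is observed at an independent random time $T$, and the
density of $T$ is to be estimated from $n$ such observations. We give a short
proof of the convergence rates and minimax lower bounds of Belomestny and
Schoenmakers. Both lower bounds come from one pair of densities, whose
likelihood ratio is controlled by a single moment of a gamma law. For general
L\'evy processes, optional stopping of a planar Brownian motion gives a bounded
unbiased estimator of the Laplace transform of $T$, after which the
calculation is the same as for Brownian motion. This step also repairs the
original estimator, which can diverge for asymmetric processes.
\end{abstract}

\noindent\emph{Keywords:} Skorohod embedding, Mellin transform, minimax rate,
conjugate prior, L\'evy process, harmonic measure.

\section{Introduction}

Skorohod's embedding problem asks for a stopping time at which a Brownian
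motion $B$ has a prescribed centred law. It has many solutions, see
Ob{\l}\'oj \cite{Ob}, so the law of the stopped process does not determine the
law of the time. Belomestny and Schoenmakers \cite{BS} obtain a well posed
statistical question by making the time independent of the process.

\begin{prob}[Statistical Skorohod embedding]
Let $T>0$ be independent of $B$. Estimate the density $p_T$ of $T$ from
independent copies $X_1,\dots,X_n$ of $X=B_T$.
\end{prob}

The main result of \cite{BS} has three parts. A Mellin cut-off estimator
converges at a polynomial or a logarithmic rate, according to the smoothness
of $p_T$ (Theorems 2.2 and 2.6 there). These rates are minimax, up to a
logarithm in the polynomial case (Theorem 2.8). Similar rates hold when $B$ is
replaced by a L\'evy process (Theorems 3.4 and 3.6). We prove all three parts.
The first is already easy in \cite{BS}, and we only condense its proof into a
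lemma that can be used twice. The simplification concerns the other two.

For the lower bounds, \cite{BS} uses two constructions and six lemmas, which
involve the Mellin--Parseval formula, tail asymptotics of normal mixtures and
Erd\'elyi's lemma. We use one construction and never compute the density of
$X$. The bound follows for all parameters and at every point. For L\'evy
processes, \cite{BS} deforms the Mellin integral onto the curve traced by the
characteristic exponent, and then analyses the exponent case by case near
the origin. We leave the integral on the real axis and move the data there by
optional stopping. The analysis near the origin disappears, and so do two of
the hypotheses.

Two statements of \cite{BS} need correction, as examples in the Appendix show.
In the Brownian case, a moment that is used in the proof has to be assumed for
part of the parameter range. In the L\'evy case the rates are true under the
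stated hypotheses, but the estimator has to be modified. All numbering and
comments refer to the preprint \cite{BS}; the journal articles are
\cite{BS15,BS16}. We do not treat the supplementary results on almost sure
convergence and asymptotic normality.

The Mellin approach was extended to self-similar processes by Schulmann
\cite{Sch}, who also gives a lower bound, without a logarithm, for a different
class of analytic densities. General multiplicative errors are studied by
Belomestny and Goldenshluger \cite{BG}, and Brownian motion with drift by
Belomestny and Panov \cite{BP}. Our tools have known origins as well.
Oscillating perturbations are standard in deconvolution, see Fan \cite{Fan},
and are used in \cite{BS}. Lower bounds obtained by perturbing a conjugate
prior appear in Kim \cite{Kim} for normal location mixtures, and in Polyanskiy
and Wu \cite{PW} for these and for Poisson mixtures. The Brownian description
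of harmonic measure is due to Kakutani \cite{Ka}. We are not aware of an
earlier use of the last two ideas in the present problem.

\section{Statistical Skorohod embedding problem}

Throughout, $z=\gamma+\ii v$ with $\gamma>0$ fixed and $v\in\R$, and
$\|\cdot\|_2$ is the $L^2$ norm of a random variable. We write $\lesssim$ for
an inequality up to a constant factor, and $\asymp$ if it holds in both
directions.

\begin{defi}
If $\int_0^\infty t^{\gamma-1}|f(t)|\,dt<\infty$, put
\[
\M[f](z)=\int_0^\infty t^{z-1}f(t)\,dt,\qquad
\|f\|_w=\int_\R|\M[f](z)|\,w(v)\,dv .
\]
For $\beta,L>0$, the class of probability densities with $\|f\|_w<L$ is
denoted by $\cC$ when $w(v)=e^{\beta|v|}$, and by $\cD$ when
$w(v)=1+|v|^\beta$.
\end{defi}

Below, $w$ is always one of these two weights. By Fourier inversion in the
variable $\log x$, a density in either class has the continuous version
\begin{equation}\label{inv}
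p_T(x)=\frac1{2\pi}\int_\R \M[p_T](z)\,x^{-z}\,dv,\qquad x>0,
\end{equation}
and pointwise statements refer to this version. Given an estimator $m_n$ of
$\M[p_T]$ and a cut-off $U_n$, define
\begin{equation}\label{est}
p_{T,n}(x)=\frac1{2\pi}\int_{-U_n}^{U_n}m_n(z)\,x^{-z}\,dv,\qquad
\Delta_n=\Bigl\|\sup_{x>0}x^\gamma|p_{T,n}(x)-p_T(x)|\Bigr\|_2 .
\end{equation}
The risk $\Delta_n$ dominates the one in \cite{BS}, where the supremum is
outside the norm. All our cut-offs have the form
\begin{equation}\label{cut}
U_n=\begin{cases}
\dfrac{\kappa\log n-2a\log\log n}{\pi+2\beta}&\text{for }\cC,\\[3mm]
\dfrac{\kappa\log n-2(a+\beta)\log\log n}{\pi}&\text{for }\cD,
\end{cases}
\end{equation}
with $\kappa>0$ and $a\ge0$, and the corresponding rates, as $n\to\infty$, are
\begin{equation}\label{rate}
\Delta_n\lesssim\begin{cases}
\bigl(n^{-\kappa}\log^{2a}n\bigr)^{\beta/(\pi+2\beta)}&\text{for }p_T\in\cC,\\[1mm]
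\log^{-\beta}n&\text{for }p_T\in\cD.
\end{cases}
\end{equation}

Since $X=B_T$ has the law of $\sqrt T\,B_1$, and
$\E|B_1|^{2z-2}=2^{z-1}\Gamma(z-1/2)/\sqrt\pi$ for $\gamma>1/2$, an unbiased
estimator of $\M[p_T](z)$ is
\begin{equation}\label{mB}
m_n(z)=\frac{\sqrt\pi}{2^{z-1}\Gamma(z-1/2)}\cdot
\frac1n\sum_{k=1}^n|X_k|^{2z-2}.
\end{equation}
With this choice, \eqref{est} is the estimator of \cite{BS} with bandwidth
$1/U_n$.

\begin{thm}\label{upper}
Let $\gamma>3/4$, $\E T^{2\gamma-2}<\infty$ and $\|p_T\|_w<L$, and put
$a=\max(1-\gamma,0)$. For $U_n\ge1$, the estimator \eqref{est}, \eqref{mB}
satisfies
\[
\Delta_n^2\lesssim w(U_n)^{-2}+n^{-1}U_n^{2a}e^{\pi U_n},
\]
with a constant depending only on $\gamma$, $L$ and $\E T^{2\gamma-2}$. The
cut-offs \eqref{cut} with $\kappa=1$ give the rates \eqref{rate}.
\end{thm}

\begin{rem}
The moment $\E T^{2\gamma-2}$ enters the proof and the constant in \cite{BS} in
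the same way. The hypotheses stated there make it finite when $\gamma\le1$.
When $\gamma>1$ they do not, and the condition cannot be dropped
(Example~\ref{ex1}). It is also imposed in the result of \cite{Sch} for Bessel
processes.
\end{rem}

The next theorem shows that no estimator does essentially better.

\begin{thm}\label{lower}
Let $\beta,\gamma,L,x>0$ be arbitrary. Take any $\alpha>\max(0,2\gamma-2)$ and
put $\rho=2\alpha\beta/(\pi+2\beta)$. There is $\varepsilon>0$ such that
\begin{align*}
&\liminf_{n\to\infty}\,\inf_{p_n}\sup_{p_T\in\cC}\P_{p_T}^{\otimes n}
\Bigl(|p_n(x)-p_T(x)|\ge\varepsilon\,n^{-\frac{\beta}{\pi+2\beta}}\log^{-\rho}n\Bigr)>0,\\
&\liminf_{n\to\infty}\,\inf_{p_n}\sup_{p_T\in\cD}\P_{p_T}^{\otimes n}
\Bigl(|p_n(x)-p_T(x)|\ge\varepsilon\log^{-\beta}n\Bigr)>0.
\end{align*}
Here $\P_{p_T}$ is the law of $B_T$, and $p_n(x)$ ranges over all measurable
functions of the sample.
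\end{thm}

In particular, every $\rho>0$ is allowed when $\gamma\le1$.

\section{Generalised statistical Skorohod embedding problem}

Let $(L_t)$ be a L\'evy process with known triplet $(\mu,\sigma^2,\nu)$ and
exponent $\psi$, so that $\E e^{\ii\lambda L_t}=e^{-t\psi(\lambda)}$.

\begin{prob}
Let $T>0$ be independent of $(L_t)$. Estimate $p_T$ from independent copies
$X_1,\dots,X_n$ of $X=L_T$.
\end{prob}

In this section we assume that
\begin{equation}\label{unb}
|\psi(\lambda)|\to\infty\quad\text{as }|\lambda|\to\infty .
\end{equation}
Let $H=\{\zeta\in\mathbb C:\Re\zeta\ge0\}$ and $\Lambda(\zeta)=\E e^{-\zeta T}$
for $\zeta\in H$. The characteristic function of $X$ is
$\varphi=\Lambda\circ\psi$, so the data give access to $\Lambda$ on the curve
$\psi(\R)$. The point is that the values of $\Lambda$ on the positive axis are
averages of its values on this curve.

\begin{prop}\label{embed}
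There are probability measures $\omega_s$, $s>0$, on $\R$, depending
measurably on $s$, such that
\[
F(s)=\int_\R F(\psi(\lambda))\,\omega_s(d\lambda)
\]
for every bounded continuous $F$ on $H$ that is holomorphic in the interior.
\end{prop}

Put $h_s(y)=\int e^{\ii\lambda y}\omega_s(d\lambda)$. The choice
$F(\zeta)=e^{-t\zeta}$ shows that
\begin{equation}\label{h}
|h_s|\le1,\qquad \E h_s(L_t)=e^{-st}\quad(t\ge0).
\end{equation}
Hence $\E h_s(X)=\Lambda(s)$. As in \cite{BS}, we pass from the Laplace to the
Mellin transform by Fubini's theorem: if $\gamma<1$ and
$\E T^{\gamma-1}<\infty$, then
\begin{equation}\label{LM}
\M[p_T](z)=\frac1{\Gamma(1-z)}\int_0^\infty s^{-z}\Lambda(s)\,ds .
\end{equation}
This leads to the estimator
\begin{equation}\label{mL}
m_n(z)=\frac1{\Gamma(1-z)}\int_0^{R_n}s^{-z}\,\frac1n\sum_{k=1}^nh_s(X_k)\,ds .
\end{equation}

\begin{thm}\label{levy}
Let $1/2<\gamma<1$, $\varepsilon>0$ and $r=1-\gamma+\varepsilon/2$. Suppose that
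$\|p_T\|_w<L$ and
\begin{equation}\label{decay}
\Lambda(s)\lesssim s^{-r},\qquad s>0.
\end{equation}
Take $R_n=n^{1/(2r)}$ and
\[
\kappa=\frac{\varepsilon}{2(1-\gamma)+\varepsilon},\qquad a=\gamma-\frac12 .
\]
Then the estimator \eqref{est}, \eqref{mL} with the cut-offs \eqref{cut}
attains the rates \eqref{rate}.
\end{thm}

These cut-offs $U_n$ and these rates are exactly those of
\cite[Theorems 3.4 and 3.6]{BS}. The hypotheses there include
$\Re\psi(\lambda)\to\infty$, which gives \eqref{unb}, and
\begin{equation}\label{ae}
\int_{|y|>1}|y|\,\nu(dy)<\infty,\qquad
\int_1^\infty\lambda^{2r-1}|\varphi(\lambda)|\,d\lambda<\infty .
\end{equation}
By the following proposition, Theorem~\ref{levy} therefore applies in every
case considered there. Two further assumptions of \cite{BS}, that $p_T$ and
$|\Im\psi|/\Re\psi$ are bounded, are not needed.

\begin{prop}\label{compare}
For every $r>0$, conditions \eqref{unb} and \eqref{ae} imply \eqref{decay}.
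\end{prop}

\paragraph{Discussion}
In place of \eqref{mL}, the estimator of \cite{BS} uses
\begin{equation}\label{old}
\frac1{\Gamma(1-z)}\int_0^{A_n}\psi(\lambda)^{-z}\,
\frac1n\sum_{k=1}^ne^{\ii\lambda X_k}\,\psi'(\lambda)\,d\lambda,
\qquad A_n=n^{1/(4r)} .
\end{equation}
If $\psi$ is real and strictly increasing on $[0,\infty)$, the two differ only
in the point of truncation, and our proof covers both (Remark~\ref{same}). For
complex $\psi$, however, $|\psi^{-z}|=|\psi|^{-\gamma}e^{v\arg\psi}$. The last
factor is omitted in \cite{BS}; for Brownian motion with drift it is dealt with
in \cite{BP}. Example~\ref{ex2} shows that it can make the risk of \eqref{old}
tend to infinity, so some change of estimator is necessary.

As in \cite{BS}, optimality is inherited from the Brownian case. The densities
used for Theorem~\ref{lower} satisfy \eqref{decay} for every $r$, and have
bounded $\E T^{2\gamma-2}$, uniformly in $n$. Thus the logarithmic rate in
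Theorem~\ref{levy} cannot be improved in general, and the polynomial exponent
approaches the optimal Brownian one as $\kappa\uparrow1$. We do not claim that
it is optimal for fixed $\kappa<1$.

\section{Application to variance-mean mixture models}

The law of $\mu T+B_T$ is a normal variance-mean mixture with mixing density
$p_T$. Here $\psi(\lambda)=\lambda^2/2-\ii\mu\lambda$ satisfies \eqref{unb},
although $|\Im\psi|/\Re\psi$ is unbounded if $\mu\ne0$. The proof of
Theorem~\ref{levy} uses $h_s$ only through \eqref{h}, so we may take
\[
h_s(y)=\frac{\cos\bigl(y\sqrt{2s-\mu^2}\bigr)}{\cosh(\mu y)} .
\]
Indeed, this function is even and bounded by one, also when the root is
imaginary, and
$\E h_s(\mu t+B_t)=e^{-\mu^2t/2}\,\E[\cosh(\mu B_t)h_s(B_t)]=e^{-st}$.
A bounded mixing density satisfies \eqref{decay} with $r=1$, which gives
\eqref{rate} with $\kappa=\gamma$.

\section{Proofs}

\subsection{Proof of Theorem~\ref{upper}}

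The following lemma is the bias--variance argument of \cite{BS} in condensed
form.

\begin{lem}\label{cutoff}
Suppose that $\|p_T\|_w<L$ and that, for some $\kappa>0$ and $a\ge0$,
\begin{equation}\label{err}
\|m_n(z)-\M[p_T](z)\|_2\lesssim n^{-\kappa/2}(1+|v|)^ae^{\pi|v|/2},
\qquad v\in\R .
\end{equation}
Then $\Delta_n\lesssim n^{-\kappa/2}U_n^ae^{\pi U_n/2}+1/w(U_n)$ for
$U_n\ge1$, and \eqref{cut} gives \eqref{rate}.
\end{lem}

\begin{proof}
By \eqref{inv} and \eqref{est}, for all $x>0$,
\[
2\pi x^\gamma|p_{T,n}(x)-p_T(x)|\le
\int_{-U_n}^{U_n}|m_n(z)-\M[p_T](z)|\,dv+\frac L{w(U_n)} .
\]
Minkowski's inequality gives the first claim. Under \eqref{cut} we have
$U_n\asymp\log n$, and both $n^{-\kappa/2}(\log n)^ae^{\pi U_n/2}$ and
$1/w(U_n)$ are of the order stated in \eqref{rate}.
\end{proof}

The sample mean in \eqref{mB} has variance at most
$n^{-1}\E|B_1|^{4\gamma-4}\,\E T^{2\gamma-2}$, which is finite since
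$\gamma>3/4$. By Stirling's formula \eqref{stirling}, the bound \eqref{err}
holds with $\kappa=1$ and $a=\max(1-\gamma,0)$. \qed

\subsection{Proof of Theorem~\ref{lower}}

We treat the two classes together. Both weights satisfy
$w(u+v)\le2^\beta w(u)w(v)$.

\paragraph{The two densities.}
Let $N$ be standard normal and let $G$ be gamma distributed with shape $\alpha$
and rate $1$, with $N$, $G$ and $B$ independent. Put
\[
T=S/G,\qquad S=\exp\bigl(\theta N-\theta^2(\gamma-1)/2\bigr),\qquad X=B_T .
\]
The symbol $\E$ refers to this model. The density $q$ of $T$ is positive and
continuous, and $T$ has finite moments of all orders in $(-\infty,\alpha)$.
Since
\[
|\M[q](z)|=|\E S^{z-1}|\,|\E G^{1-z}|\le e^{-\theta^2v^2/2}\,\E G^{1-\gamma},
\]
we can fix $\theta>0$ so large that $(2+2^\beta)\|q\|_w<L$. For $M>0$ define
\[
g(t)=\cos\bigl(M\log(t/x)\bigr),\quad c=\E g(T),\quad\delta=\frac1{w(M)},
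\quad q_1=\bigl(1+\delta(g-c)\bigr)q .
\]
For large $M$ we have $\delta\le1/2$ and, by the Riemann--Lebesgue lemma,
$|c|\le1/2$. Then $q_1$ is a probability density, $q_1\le2q$, and
\begin{equation}\label{sep}
q_1(x)-q(x)\ge\delta q(x)/2 .
\end{equation}
Multiplication by $t^{\pm\ii M}$ shifts a Mellin transform by $\pm\ii M$.
Hence $\|gq\|_w\le2^\beta w(M)\|q\|_w$ and
$\|q_1\|_w\le(2+2^\beta)\|q\|_w<L$. Both densities belong to the class.

\paragraph{The likelihood ratio.}
The mean of a bounded function $f$ under $\P_{q_1}$ is
$\E[f(X)(1+\delta(g(T)-c))]$. Therefore
\[
D:=\frac{d\P_{q_1}}{d\P_q}(X)=1+\delta\bigl(\E[g(T)\mid X]-c\bigr).
\]
Given $(S,G)$, the variable $X$ is centred normal with variance $S/G$. By
Bayes' formula, the density of $G$ given $(S,X)$ is proportional to
$u^{\alpha-1}e^{-u}\cdot u^{1/2}e^{-uX^2/(2S)}$. This is a gamma density with
shape $\alpha+1/2$ and rate $b=1+X^2/(2S)$, so
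\[
\E[T^{\ii M}\mid S,X]=(bS)^{\ii M}\,
\frac{\Gamma(\alpha+1/2-\ii M)}{\Gamma(\alpha+1/2)} .
\]
The modulus of the right-hand side is not random, and by \eqref{stirling} it is
of order $M^\alpha e^{-\pi M/2}$. Since $g(T)=\Re\,(T/x)^{\ii M}$, it also bounds
$|\E[g(T)\mid X]|$. Consequently
\[
\Var D\lesssim\delta^2M^{2\alpha}e^{-\pi M}.
\]

\paragraph{Conclusion.}
For $\cC$ take $M=(\log n+2\alpha\log\log n)/(\pi+2\beta)$, so that
$\delta=n^{-\beta/(\pi+2\beta)}\log^{-\rho}n$. For $\cD$ take $M=\log n$, so that
$\delta\ge\frac12\log^{-\beta}n$. In both cases $\Var D\le C/n$ for some $C$ and
all large $n$. Let $A$ be the event $\{|p_n(x)-q(x)|\ge\delta q(x)/4\}$. By the
Cauchy--Schwarz inequality,
\[
\P_{q_1}^{\otimes n}(A)^2\le(1+\Var D)^n\,\P_q^{\otimes n}(A)
\le e^C\,\P_q^{\otimes n}(A).
\]
So either $\P_q^{\otimes n}(A)\ge e^{-C}/4$ or
$\P_{q_1}^{\otimes n}(A^c)\ge1/2$. On $A^c$, \eqref{sep} gives
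$|p_n(x)-q_1(x)|\ge\delta q(x)/4$. The theorem follows with
$\varepsilon=q(x)/8$. \qed

\subsection{Proof of Proposition~\ref{embed}}

The set $\ell=\psi(\R)\subset H$ is connected, contains $0$ and is invariant
under conjugation. By \eqref{unb} it is closed and unbounded. Let $Z=s+W$,
where $W$ is a complex Brownian motion started at $0$. Let $\tau$ be the first
time $t\ge0$ with $Z_t\in\ell$, and let $\vartheta$ be the first time with
$\Re Z_t=0$. Then $\vartheta<\infty$ almost surely.

We claim that $\tau\le\vartheta$. Otherwise the path $Q=Z[0,\vartheta]$ misses
$\ell$. Join $Q$ and its reflections $-\overline Q$, $-Q$, $\overline Q$ into a
loop. The argument changes by the same amount, $\pi/2$ or $-\pi/2$, along each
of the four pieces, so the loop winds once around $0$. On the other hand, the
part of the loop in $H$ is $Q\cup\overline Q$, so the loop misses $\ell$. Thus
$0$ lies in the unbounded component of its complement, where the winding
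number vanishes. This contradiction proves the claim.

By It\^o's formula, $F(Z_{t\wedge\vartheta})$ is a bounded martingale, and
optional stopping gives $F(s)=\E F(Z_\tau)$. It remains to let $\omega_s$ be the
law of the largest $\xi\in\R$ with $\psi(\xi)=Z_\tau$. This $\xi$ is a Borel
function of $(s,W)$, because $Z_\tau$ is one and $\xi\ge y$ means that $Z_\tau$
lies in the closed set $\psi([y,\infty))$. \qed

\subsection{Proof of Theorem~\ref{levy}}

By \eqref{h}, the sample mean in \eqref{mL} has expectation $\Lambda(s)$ and
variance at most $1/n$. Minkowski's inequality, \eqref{LM} and \eqref{decay}
yield
\begin{equation}\label{two}
\begin{split}
|\Gamma(1-z)|\,\|m_n(z)-\M[p_T](z)\|_2
&\le n^{-1/2}\int_0^{R_n}s^{-\gamma}ds+\int_{R_n}^\infty s^{-\gamma}\Lambda(s)\,ds\\
&\lesssim R_n^{1-\gamma}\bigl(n^{-1/2}+R_n^{-r}\bigr)=2n^{-\kappa/2}.
\end{split}
\end{equation}
By \eqref{stirling} this is \eqref{err} with $a=\gamma-1/2$, and
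Lemma~\ref{cutoff} applies. \qed

\begin{rem}\label{same}
Assume \eqref{ae}, and let $\psi$ be real and strictly increasing on
$[0,\infty)$. Then $\tau=0$ and $h_{\psi(\lambda)}(y)=e^{\ii\lambda y}$ for
$\lambda>0$, so \eqref{old} is \eqref{mL} with $\psi(A_n)$ in place of $R_n$.
The bound \eqref{two} survives this change. For the first term, use
$\psi(A_n)\lesssim A_n^2=R_n$. The second term grows by at most
$\varphi(A_n)\int_0^{R_n}s^{-\gamma}ds$, and
$\varphi(A_n)\lesssim A_n^{-2r}=n^{-1/2}$ by \eqref{ae}, as $\varphi$ is
decreasing on $[0,\infty)$.
\end{rem}

\subsection{Proof of Proposition~\ref{compare}}

The L\'evy--Khintchine formula gives $|\psi(\lambda)|\lesssim1+\lambda^2$ and
\[
\psi'(\lambda)=-\ii\mu+\sigma^2\lambda
-\ii\int y\bigl(e^{\ii\lambda y}-1_{|y|\le1}\bigr)\,\nu(dy).
\]
The integral over $|y|>1$ is bounded, by \eqref{ae}. The integral over
$|y|\le1$ is $O((\Re\psi)^{1/2})$, by the Cauchy--Schwarz inequality and
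$|e^{\ii\lambda y}-1|^2=2(1-\cos\lambda y)$. So is $\sigma^2\lambda$. Hence
\begin{equation}\label{dpsi}
|\psi'(\lambda)|\lesssim|1+\psi(\lambda)|^{1/2}\lesssim1+|\lambda| .
\end{equation}

Let $r\ge1/2$, and put $I(\zeta)=\int_0^\zeta(1+u)^{r-1}\Lambda(u)\,du$ for
$\zeta\in H$. By \eqref{dpsi},
$|(I\circ\psi)'(\lambda)|\lesssim(1+|\lambda|)^{2r-1}|\varphi(\lambda)|$, which
is integrable. So $|I|\le C$ on $\psi(\R)$ for some $C$. Since $I$ grows at
most polynomially, Proposition~\ref{embed} applies to
$e^{-\eta\sqrt\zeta}I(\zeta)$ for $\eta>0$. Letting $\eta\downarrow0$ and using
that $\Lambda$ decreases on $(0,\infty)$, we get
\[
C\ge I(s)\ge\Lambda(s)\bigl((1+s)^r-1\bigr)/r,\qquad s>0 .
\]
Together with $\Lambda\le1$, this is \eqref{decay}.

Let $r<1/2$, and let $N$ be standard normal. For $u\ge1$ and $t\ge0$,
\[
\E e^{-uL_t^2/2}=\E e^{-t\psi(\sqrt uN)}\ge1-t\,\E|\psi(\sqrt uN)|\ge1-Ctu .
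\]
The density of $N$ is $\lesssim|y|^{2r-1}$, and so
\[
\frac12\P\Bigl(T\le\frac1{2Cu}\Bigr)\le\E e^{-uX^2/2}=\E\varphi(\sqrt uN)
\lesssim u^{-r}\int_0^\infty\lambda^{2r-1}|\varphi(\lambda)|\,d\lambda .
\]
Thus $\P(T\le t)\lesssim t^r$ for all $t>0$, and
$\Lambda(s)=\int_0^\infty e^{-y}\P(T\le y/s)\,dy\lesssim s^{-r}$. \qed

\section{Appendix}

The only asymptotic formula used above is Stirling's, in the following form
(see \cite[Section 1.4]{AAR}): for each fixed $u>0$,
\begin{equation}\label{stirling}
|\Gamma(u+\ii v)|\asymp(1+|v|)^{u-1/2}e^{-\pi|v|/2},\qquad v\in\R .
\end{equation}
The two examples below are not used in the proofs. They justify our two
departures from the statements in \cite{BS}.

\begin{exmp}\label{ex1}
Let $p_T(t)=2/(\pi(1+t^2))$ and $3/2<\gamma<2$. Then
$\M[p_T](z)=1/\sin(\pi z/2)$, and the hypotheses of \cite[Theorem 2.2]{BS}
hold for $\beta<\pi/2$ and large $L$. The estimator \eqref{est}, \eqref{mB} at
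$x$ is a multiple of the sample mean of
\[
|X|^{2\gamma-2}\int_{-U_n}^{U_n}\frac{e^{\ii vY}\,dv}{\Gamma(z-1/2)},
\qquad Y=\log\frac{X^2}{2x}.
\]
For fixed $n$, two integrations by parts show that the integral is
$c_1Y^{-1}\sin(U_nY+c_2)+O(Y^{-2})$ as $Y\to\infty$, with $c_1\ne0$. The
density of $X$ is of order $|y|^{-3}$ at infinity, and $4\gamma-4>2$. So the
estimator has infinite variance.
\end{exmp}

\begin{exmp}\label{ex2}
Let $T$ be log-normal, and let $\psi(\lambda)=e^{\ii\pi/4}\lambda^{3/2}$ for
$\lambda\ge0$, the exponent of a totally skewed stable process. The hypotheses
of \cite[Theorem 3.4]{BS} hold for all $\beta,\varepsilon>0$ and
$1/2<\gamma<1$, with $L$ large. Let $U=U_n$ be the cut-off for $\cC$ in
Theorem~\ref{levy}. If \eqref{old} is used in \eqref{est}, then
$2\pi x^\gamma p_{T,n}(x)=n^{-1}\sum_kK_x(X_k)$, where
\[
K_x(y)=\frac32\int_{-U}^U\frac{x^{-\ii v}e^{\ii\pi\zeta/6}}{\Gamma(1-z)}
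\int_0^{A_n}\lambda^{\zeta-1}e^{\ii\lambda y}\,d\lambda\,dv,
\qquad\zeta=\frac32(1-z).
\]
Put $b=\Re\zeta\in(0,1)$ and fix $y>0$. The inner integral equals
$\Gamma(\zeta)e^{\ii\pi\zeta/2}y^{-\zeta}+O((1+|v|)A_n^{b-1})$, as one sees by
integrating the tail by parts. Since $A_n$ is a positive power of $n$,
\[
K_x(y)=y^{-b}\int_{-U}^UJ(v)\,(y^{3/2}/x)^{\ii v}\,dv+o(e^{3\pi U/4}),\qquad
J(v)=\frac{3e^{2\pi\ii\zeta/3}\,\Gamma(\zeta)}{2\,\Gamma(1-z)},
\]
uniformly in $x$. Stirling's formulas for $\Gamma$ and $\Gamma'/\Gamma$ give
$|J(v)|\asymp(1+|v|)^{(1-\gamma)/2}e^{\pi v-\pi|v|/4}$ and
\[
\frac{J'(v)}{J(v)}=\frac{3\pi}4-\frac\ii2\log\frac{27v}8+O(1/v),
\qquad v\to+\infty .
\]
Take $x=(27U/8)^{-1/2}$ and substitute $v=U-u$. By dominated convergence,
\[
\frac{|K_x(y)|}{|J(U)|}\longrightarrow
y^{-b}\,\Bigl|\frac{3\pi}4+\frac{3\ii}2\log y\Bigr|^{-1},\qquad n\to\infty .
\]
The limit is continuous and not constant on $(0,\infty)$, and $X$ has a
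positive density. Apply Fatou's lemma to
$2\Var K_x(X)\ge\E(|K_x(X_1)|-|K_x(X_2)|)^2$. It gives
$\Var K_x(X)\gtrsim e^{3\pi U/2}$, whence
\[
\sup_{x>0}\E\bigl[x^{2\gamma}|p_{T,n}(x)-p_T(x)|^2\bigr]
\ge n^{\frac{3\pi\kappa}{2\pi+4\beta}-1+o(1)} .
\]
This tends to infinity if $\beta<\pi/4$ and $\varepsilon$ is large.
\end{exmp}

\begin{thebibliography}{99}

\bibitem{AAR} G.~E. Andrews, R.~Askey and R.~Roy.
\emph{Special Functions}. Cambridge University Press, 1999.

\bibitem{BG} D.~Belomestny and A.~Goldenshluger.
Nonparametric density estimation from observations with multiplicative
measurement errors. arXiv:1709.00629, 2017.

\bibitem{BP} D.~Belomestny and V.~Panov.
Semiparametric estimation in the normal variance-mean mixture model.
arXiv:1705.07578, 2017.

\bibitem{BS} D.~Belomestny and J.~Schoenmakers.
Statistical Skorohod embedding problem and its generalizations.
arXiv:1407.0873, 2014.

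\bibitem{BS15} D.~Belomestny and J.~Schoenmakers.
Statistical Skorohod embedding problem: optimality and asymptotic normality.
\emph{Statist. Probab. Lett.}, 104:169--180, 2015.

\bibitem{BS16} D.~Belomestny and J.~Schoenmakers.
Statistical inference for time-changed L\'evy processes via Mellin transform
approach. \emph{Stochastic Process. Appl.}, 126(7):2092--2122, 2016.

\bibitem{Fan} J.~Fan.
On the optimal rates of convergence for nonparametric deconvolution problems.
\emph{Ann. Statist.}, 19(3):1257--1272, 1991.

\bibitem{Ka} S.~Kakutani.
Two-dimensional Brownian motion and harmonic functions.
\emph{Proc. Imp. Acad. Tokyo}, 20:706--714, 1944.

\bibitem{Kim} A.~K.~H. Kim.
Minimax bounds for estimation of normal mixtures. arXiv:1112.4565, 2011.

\bibitem{Ob} J.~Ob{\l}\'oj.
The Skorokhod embedding problem and its offspring.
\emph{Probab. Surv.}, 1:321--390, 2004.

\bibitem{PW} Y.~Polyanskiy and Y.~Wu.
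Sharp regret bounds for empirical Bayes and compound decision problems.
arXiv:2109.03943, 2021.

\bibitem{Sch} V.~Schulmann.
Estimation of stopping times for stopped self-similar random processes.
arXiv:1905.10165, 2019.

\end{thebibliography}

\end{document}
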